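\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\jx}{\langle \xi \rangle}
\newcommand{\tn}[1]{\|#1\|_{*}}
\DeclareMathOperator{\Id}{Id}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title[Klein-Gordon multi-solitons by a fixed point]{A fixed point construction of multi-solitons for nonlinear Klein-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of C\^ote and Mu\~noz on the existence of multi-solitons for the nonlinear Klein-Gordon equation in $\R^{1+d}$, in every dimension and for arbitrary distinct velocities. For all but countably many $\delta>0$, the analytic Fredholm theorem inverts the linearization at one soliton on the space $e^{-\delta t}L^2(\R^{1+d})$. The product of $N$ such inverses is, for large times, an approximate inverse of the linearization at the sum of the solitons. The contraction principle then yields the solution. The proof uses no eigenfunction, coercivity, modulation, topological argument or weak continuity of the flow, and it applies unchanged to excited states.
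\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the existence of multi-solitons for the nonlinear Klein-Gordon equation
\begin{equation}\label{NLKG}\tag{NLKG}
\partial_{tt}u-\Delta u+u=f(u),\qquad u(t,x)\in\R,\quad (t,x)\in\R\times\R^d .
\end{equation}
As in C\^ote-Mu\~noz \cite{CMu}, the nonlinearity $f\in\mathcal C^1(\R)$ is of one of two types.
\begin{enumerate}
\item[(A)] $d=1$, $f$ is odd, $f'(0)=0$, and $\int_0^{s_0}f>\frac12 s_0^2$ for some $s_0>0$.
\item[(B)] $d\ge2$ and $f(u)=\lambda|u|^{p-1}u$, with $\lambda>0$, $p>1$ and $(d-2)(p-1)<4$.
\end{enumerate}

Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $\Delta Q-Q+f(Q)=0$. It is of class $\mathcal C^2$, and $Q$ and $\nabla Q$ decay exponentially; see \cite{BL} and \cite[Theorem 8.1.1]{Ca}. For $\beta\in\R^d$ with $|\beta|<1$, a Lorentz boost turns $Q$ into the \emph{soliton}
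\[
Q_\beta(t,x):=Q\big(\Lambda_\beta(x-\beta t)\big),
\]
which again solves \eqref{NLKG}. Here $\Lambda_\beta$ is the linear map which dilates the direction of $\beta$ by the factor $(1-|\beta|^2)^{-1/2}$ and fixes $\beta^\perp$.

\medskip

A multi-soliton is a solution which converges to a sum of solitons as $t\to+\infty$. For the nonlinear Schr\"odinger and generalized Korteweg-de Vries equations, multi-solitons were built by Merle \cite{Me}, Martel \cite{Ma} and Martel-Merle \cite{MM}, and by C\^ote-Martel-Merle \cite{CMM} when the solitons are unstable. For \eqref{NLKG}, C\^ote and Mu\~noz \cite[Theorem 1]{CMu} obtained the following result, of which we give a new proof.

\begin{thm}\label{MT}
Assume \textup{(A)} or \textup{(B)}. Let $\beta_1,\dots,\beta_N\in\R^d$ be pairwise distinct, with $|\beta_j|<1$, and let $x_1,\dots,x_N\in\R^d$. Set
\[
R_j(t,x):=Q_{\beta_j}(t,x-x_j),\qquad R:=\sum_{j=1}^N R_j .
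\]
There are $T_0\in\R$ and $C,\gamma_0>0$, which for given $d$ and $f$ depend only on $(\beta_j)_j$ and $(x_j)_j$, and a solution $(u,\partial_tu)\in\mathcal C([T_0,+\infty),H^1\times L^2)$ of \eqref{NLKG}, such that
\[
\forall t\ge T_0,\qquad \|(u,\partial_tu)(t)-(R,\partial_tR)(t)\|_{H^1\times L^2}\le Ce^{-\gamma_0t}.
\]
\end{thm}

Only two consequences of the hypotheses will be used.
\begin{enumerate}
\item[(H1)] $f\in\mathcal C^1(\R)$ and $f(0)=f'(0)=0$. If $d\ge4$, then $|f'(s)|\le C(1+|s|^{\frac4{d-2}})$.
\item[(H2)] Each $R_j(t,x)=q_j(x-\beta_jt)$ solves \eqref{NLKG}, where $q_j\in\mathcal C^2(\R^d)$ and $|q_j(y)|+|\nabla q_j(y)|\le Ce^{-a|y|}$ for some $a>0$.
\end{enumerate}
The conclusion therefore holds whenever (H1) and (H2) do, for distinct velocities with $|\beta_j|<1$. This includes the theorem of C\^ote-Martel \cite{CMa} on excited states.

\medskip

The proof in \cite{CMu} computes the eigenfunctions of the linearized flow and proves a coercivity property modulo these directions. It then controls solutions backward in time by modulation and a localized energy-momentum functional, selects the final data by Brouwer's theorem, and passes to the limit by weak continuity of the flow. To our knowledge, the simplest proof so far is that of \cite{CMa}. It streamlines the dynamical part, but it keeps the eigenfunctions, the coercivity, the backward estimates, the topological argument and the weak limit. Related schemes appear in Bellazzini-Ghimenti-Le Coz \cite{BGL} and Friederich \cite{Fr}.

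Fixed point constructions are known in other situations. Le Coz-Li-Tsai \cite{LLT} treat Schr\"odinger solitons with large relative speeds. The works closest to ours are those of Chen and Jendrej. In \cite{CJ2} they obtain one-dimensional multi-kinks, whose components are stable, by a contraction in exponentially weighted spaces. In \cite{CJ1} they prove exponential dichotomies for Klein-Gordon equations with moving potentials by means of Lyapunov functionals, and they propose to construct multi-solitons from them. In \cite{CJ3} they classify multi-solitons for $d=p=3$, using these dichotomies, modulation and Strichartz estimates with moving potentials.

\medskip

Our argument has three steps. First, we solve the equation linearized at one soliton on the whole of $\R^{1+d}$, among functions of size $e^{-\delta t}$. No data are prescribed at any time, so the instability of the soliton is harmless. It is enough that $\delta$ avoid a countable set, which we never have to identify. Second, we multiply the $N$ inverses. Each error term involves two different solitons and is therefore small for large times. Third, we apply the contraction principle. Apart from standard facts on Sobolev spaces, the only results we quote in the proof are the analytic Fredholm theorem and one dispersive estimate for the \emph{free} equation.

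Each step borrows a classical device. Exponential weights which avoid the poles of an operator pencil come from elliptic theory on cylinders \cite{AN,LM}. Inverting the one-body parts first, so that only products of different potentials remain, is Faddeev's idea in scattering theory \cite{Fa}. Contracting in a weak norm on a set bounded in a stronger norm is Kato's method \cite{Ka}. What we believe to be new is their use to replace the spectral and energy analysis of \cite{CMu,CMa}.

\subsection*{Organization of this paper}
Section \ref{sec:lin} solves the linearized equation, first for one soliton and then for $N$ of them. Section \ref{sec:proof} contains the fixed point argument. All dimensions are treated together.

\section{Linear theory}\label{sec:lin}

The goal of this section is Proposition \ref{prop:lin}. We assume (H1), (H2) and $N\ge2$, since $u=R_1$ settles the case $N=1$. Set
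\[
V_j:=f'(R_j),\qquad V:=\sum_{j=1}^NV_j,\qquad c:=\frac a4\min_{j\ne k}|\beta_j-\beta_k|>0 .
\]
Thus $V_j(t,x)=f'(q_j(x-\beta_jt))$, and the profile $f'(q_j)$ is continuous and tends to $0$ at infinity.

We write $\omega:=\sqrt{1-\Delta}$ and $\jx:=\sqrt{1+|\xi|^2}$, and we take $\|w\|_{H^s}=\|\omega^sw\|_{L^2}$. The free equation is solved from $t=+\infty$ by
\[
Gh(t):=\int_0^\infty S(s)\,h(t+s)\,ds,\qquad S(s):=\omega^{-1}\sin(s\omega).
\]
Indeed, if $h\in L^1([T,+\infty),L^2)$, then $(Gh,\partial_tGh)\in\mathcal C([T,+\infty),H^1\times L^2)$ and
\begin{equation}\label{free}
(\partial_{tt}-\Delta+1)Gh=h,\qquad
\|Gh(t)\|_{H^1}+\|\partial_tGh(t)\|_{L^2}\le2\int_t^\infty\|h(s)\|_{L^2}\,ds .
\end{equation}
For $\delta>0$, let $\cH_\delta$ be the Hilbert space with norm $\|e^{\delta t}h\|_{L^2(\R^{1+d})}$. By Young's inequality in time, $G$ is bounded on $\cH_\delta$. For $v=Gh$, the linearized equation $(\partial_{tt}-\Delta+1-V)v=n$ becomes $(\Id-VG)h=n$.

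\subsection{One soliton}

We use the analytic Fredholm theorem in the following form \cite[Theorem VI.14]{RS}. Let $z\mapsto K(z)$ be a holomorphic family of compact operators on a Hilbert space, defined on a connected open set $\Omega\subset\mathbb C$. If $\Id-K(z)$ is invertible for one $z$, then it is invertible for all $z$ outside a discrete subset of $\Omega$.

\begin{lem}\label{lem:one}
For all $\delta>0$ outside a countable set, the operators $\Id-V_jG$, $j=1,\dots,N$, are invertible on $\cH_\delta$.
\end{lem}

\begin{proof}
Fix $j$ and write $\beta=\beta_j$. We may work with complex-valued functions, since $\Id-V_jG$ commutes with conjugation. By Plancherel's theorem in the variables $t$ and $y=x-\beta t$, elements of $\cH_\delta$ are superpositions of the modes $e^{-zt}e^{i\xi\cdot y}$ with $\Re z=\delta$. On such a mode, $G$ acts as multiplication by
\[
m_z(\xi):=\int_0^\infty e^{-(z+i\beta\cdot\xi)s}\,\frac{\sin(s\jx)}{\jx}\,ds=\frac1{a_+a_-},
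\qquad a_\pm:=z+i\beta\cdot\xi\pm i\jx .
\]
Both factors satisfy $|a_\pm|\ge\Re z$. The larger of $|a_+|$, $|a_-|$ is at least $\frac12|a_+-a_-|=\jx$, and at least $\frac12|a_++a_-|\ge|z|-\jx$. Hence
\begin{equation}\label{symbol}
|m_z(\xi)|\le\frac{3}{(\Re z)\,(|z|+\jx)}\qquad\text{for }\Re z>0 .
\end{equation}

Since $V_j$ depends on $y$ only, the Fourier transform in $t$ turns $V_jG$ into the family of operators
\[
K(z):=f'(q_j)\,m_z(D_y)\quad\text{on }L^2(\R^d),\qquad \Re z=\delta .
\]
This family is holomorphic in the half-plane $\Re z>0$, because $m_z(D_y)$ is the product of the resolvents of two skew-adjoint operators. Each $K(z)$ is compact by Rellich's theorem, because $m_z(D_y)$ maps $L^2$ into $H^1$ and $f'(q_j)$ vanishes at infinity. Finally, \eqref{symbol} gives $\|K(z)\|\le C/(|z|\Re z)$, so that $\Id-K(z)$ is invertible for large real $z$.

Therefore $\Id-K(z)$ is invertible outside a countable set. Let $\delta>0$ not be the real part of any point of this set. On the line $\Re z=\delta$, the inverse $(\Id-K(z))^{-1}$ is continuous and tends to $\Id$ at infinity, so it is bounded. By Plancherel's theorem, it defines a bounded inverse of $\Id-V_jG$ on $\cH_\delta$.
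\end{proof}

From now on we fix $\delta\in(0,c)$ as in Lemma \ref{lem:one}.

\subsection{Several solitons}

Let $T\ge0$. For a Banach space $Z$ of functions of $x$, we denote by $L^2_\delta Z$ and $L^\infty Z$ the spaces of functions $h:[T,+\infty)\to Z$ with norms
\[
\|h\|_{L^2_\delta Z}:=\Big(\int_T^\infty e^{2\delta t}\|h(t)\|_Z^2\,dt\Big)^{1/2},\qquad
\|h\|_{L^\infty Z}:=\operatorname*{ess\,sup}_{t\ge T}\|h(t)\|_Z .
\]
Constants $C$ never depend on $T$. The next statement allows a small change of the potential. This will let us smooth $V$, which is merely continuous.

\begin{prop}\label{prop:glue}
There exist $M_0,\eta_0,T_1>0$ with the following property. If $T\ge T_1$ and $\|W-V\|_{L^\infty(\R^{1+d})}\le\eta_0$, then $\Id-WG$ has a linear right inverse $B$ on $L^2_\delta L^2$, with $\|B\|\le M_0$.
\end{prop}

\begin{proof}
Let $\chi_T$ be the indicator function of $\{t\ge T\}$. We identify $L^2_\delta L^2$ with $\chi_T\cH_\delta$. All operator norms in this proof are taken on $\cH_\delta$.

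\smallskip\noindent
{\bf Step 1. Different solitons decouple.} We claim that
\begin{equation}\label{decouple}
\|\chi_TV_jGV_k\|\to0\quad\text{as }T\to+\infty,\qquad\text{for }j\ne k .
\end{equation}
By \eqref{symbol} with $\beta=0$, the operator $e^{\delta t}Ge^{-\delta t}$ is a Fourier multiplier on $L^2(\R^{1+d})$ whose symbol is continuous and vanishes at infinity. Such a symbol is a uniform limit of Fourier transforms of test functions. So this operator is a norm limit of convolutions with compactly supported kernels. Also, $V_j$ is a uniform limit of its restrictions to the tubes $|x-\beta_jt|\le L$, and likewise for $V_k$.

It thus suffices to prove \eqref{decouple} when the three factors are replaced by such approximations. Then, for some $L$, the integral kernel of the product vanishes at $(t,x;s,y)$ unless
\[
|x-\beta_jt|,\quad|x-y|,\quad|t-s|,\quad|y-\beta_ks|\ \le\ L .
\]
These inequalities force $|\beta_j-\beta_k|\,|t|\le4L$. Hence the product, multiplied by $\chi_T$, is zero for large $T$.

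\smallskip\noindent
{\bf Step 2. The product of the inverses.} By Lemma \ref{lem:one}, the operator
\[
A:=(\Id-V_1G)\cdots(\Id-V_NG)=\Id-VG+E
\]
is invertible on $\cH_\delta$. Every term in the expansion of $E$ is of the form $V_jGV_k$, with $j\ne k$, times a bounded operator on the right. So $\|\chi_TE\|\to0$ by \eqref{decouple}. Now
\[
P:=\chi_T(\Id-WG)A^{-1}\chi_T=\chi_T-\chi_T\big(E+(W-V)G\big)A^{-1}\chi_T .
\]
For $T$ large and $\eta_0$ small, the last term has norm at most $\frac12$. Then $P$ is invertible on $\chi_T\cH_\delta$, and $\|P^{-1}\|\le2$. Since $Gh(t)$ involves $h$ only at later times, we have $\chi_TG=\chi_TG\chi_T$. Therefore $B:=\chi_TA^{-1}P^{-1}$ is the required right inverse, with $M_0=2\|A^{-1}\|$.
\end{proof}

\subsection{Estimates in Lebesgue spaces}

In dimension one, Proposition \ref{prop:glue} and \eqref{free} would suffice for the fixed point argument, because $f$ then maps $H^1$ into $L^2$. To reach all the powers in (B), we enlarge the class of source terms. Let
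\[
\e:=\frac1{d+2},\qquad\frac1r:=\frac12-\e,\qquad\frac1{r'}:=\frac12+\e,\qquad
X:=L^2\cap L^r,\qquad Y:=L^2+L^{r'} .
\]
The norms are $\|w\|_X=\|w\|_{L^2}+\|w\|_{L^r}$ and $\|g\|_Y=\inf_{g=g_1+g_2}(\|g_1\|_{L^2}+\|g_2\|_{L^{r'}})$. Both spaces are reflexive. We also set
\begin{gather*}
\|w\|_{X^1}:=\|w\|_X+\|\nabla w\|_X,\qquad\|g\|_{Y^1}:=\|g\|_Y+\|\nabla g\|_Y,\\
\tn h:=\|h\|_{L^2_\delta Y}+\|h\|_{L^\infty Y^1}.
\end{gather*}
By Mikhlin's theorem, $\|w\|_{X^1}\le C\|\omega w\|_X$ and $\|\omega g\|_Y\le C\|g\|_{Y^1}$.

We recall the classical dispersive estimate for the free equation \cite[Section 4, Proposition 2(i), with $\theta=0$]{GPW}. For $2\le m\le\infty$, $\sigma=\frac12-\frac1m$ and $t>0$,
\[
\|S(t)g\|_{B^{1-(d+1)\sigma}_{m,2}}\le Ct^{-(d-1)\sigma}\|g\|_{B^0_{m',2}} .
\]
Take $m=r$, so that $\sigma=\e=1-(d+1)\e$. The embeddings $L^{r'}\subset B^0_{r',2}$ and $B^0_{r,2}\subset L^r$ then give
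\begin{equation}\label{disp}
\|\omega^\e S(t)g\|_{L^r}\le Ct^{-(d-1)\e}\|g\|_{L^{r'}} .
\end{equation}
We will also use the interpolation inequality
\begin{equation}\label{interp}
\|\omega w\|_{L^m}\le C\|\omega^\e w\|_{L^m}^\e\|\omega^{1+\e}w\|_{L^m}^{1-\e},\qquad1<m<\infty .
\end{equation}
See \cite[Theorems 6.4.4 and 6.4.5]{BeLo} for the embeddings and for \eqref{interp}.

\begin{lem}\label{lem:G}
One has $\|Gh\|_{L^2_\delta X}\le C\|h\|_{L^2_\delta Y}$. If moreover $\tn h<\infty$, then $h\in L^1([T,+\infty),L^2)$ and
\begin{equation}\label{Ghigh}
\forall t\ge T,\qquad\|Gh(t)\|_{X^1}+\|\partial_tGh(t)\|_{L^2}\le C\tn h\,e^{-\e\delta t}.
\end{equation}
\end{lem}

\begin{proof}
Since $d\e\le1-\e$, Sobolev's inequality gives $H^{1-\e}\subset X$ and $Y\subset H^{\e-1}$. Hence $\omega^\e S(s)=\omega^{\e-1}\sin(s\omega)$ is uniformly bounded from $L^2$ to $X$ and from $Y$ to $L^2$. Together with \eqref{disp}, this yields
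\begin{equation}\label{SXY}
\|\omega^\e S(s)g\|_X\le Ck(s)\|g\|_Y,\qquad k(s):=1+s^{-(d-1)\e}.
\end{equation}
As $\omega^{-\e}$ is bounded on $X$ and $k(s)e^{-\delta s}\in L^1(0,\infty)$, the first assertion follows from Young's inequality in time.

Next, apply \eqref{interp} to $w=S(s)g$, and use \eqref{SXY} for $g$ and for $\omega g$. Apply it also to $w=\omega^{-1}g$ with $m=2$, and use $Y\subset H^{\e-1}$. We obtain
\[
\|S(s)g\|_{X^1}+\|g\|_{L^2}\le Ck(s)\|g\|_Y^\e\|g\|_{Y^1}^{1-\e}.
\]
By H\"older's inequality, it follows that
\begin{align*}
\|Gh(t)\|_{X^1}+\int_t^\infty\|h(s)\|_{L^2}\,ds
&\le C\tn h^{1-\e}\int_0^\infty k(s)\|h(t+s)\|_Y^\e\,ds\\
&\le C\tn h\,e^{-\e\delta t}\,\big\|k(s)e^{-\e\delta s}\big\|_{L^{2/(2-\e)}(0,\infty)} .
\end{align*}
The last norm is finite because $(d-1)\e<1-\e/2$. The bound on $\partial_tGh$ now follows from \eqref{free}.
\end{proof}

\begin{prop}\label{prop:lin}
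There exists $M>0$ with the following property. Let $T$ and $W$ be as in Proposition \ref{prop:glue}, with $\nabla_xW$ bounded. Then there is a linear map $\cS:L^2_\delta Y\to L^2_\delta X$, of norm at most $M$, such that whenever $\tn n<\infty$, the function $v=\cS n$ satisfies $(v,\partial_tv)\in\mathcal C([T,+\infty),H^1\times L^2)$,
\[
(\partial_{tt}-\Delta+1-W)v=n,
\]
and, for a constant $C_W$ which depends on $W$ but not on $T$,
\begin{equation}\label{Shigh}
\forall t\ge T,\qquad\|v(t)\|_{X^1}+\|\partial_tv(t)\|_{L^2}\le C_W\tn n\,e^{-\e\delta t}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:G}, $WGn\in L^2_\delta L^2$. We may thus define
\[
v=\cS n:=G(n+h),\qquad h:=B(WGn).
\]
Since $\|B\|\le M_0$ and $\|W\|_{L^\infty}\le\|V\|_{L^\infty}+\eta_0$, Lemma \ref{lem:G} bounds $\cS$ independently of $T$ and $W$. The identity $h-WGh=WGn$ means that $h=Wv$. In other words,
\[
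v=G(n+Wv).
\]

Assume now that $\tn n<\infty$. We estimate $Gn$ by \eqref{Ghigh}, and $G(Wv)$ by \eqref{free} and the Cauchy-Schwarz inequality. This gives
\[
\|v\|_{L^\infty H^1}\le C\tn n+C\|Wv\|_{L^2_\delta L^2}\le C\tn n .
\]
As $W$ and $\nabla_xW$ are bounded and $H^1\subset Y^1$, we deduce that $\tn{n+Wv}\le C_W\tn n$. All the conclusions follow from Lemma \ref{lem:G} and \eqref{free}, applied to $n+Wv$.
\end{proof}

\section{Proof of Theorem \ref{MT}}\label{sec:proof}

We begin with two estimates on the sum of the solitons.

\begin{lem}\label{lem:R}
For $t\ge0$,
\begin{equation}\label{source}
\Big\|f(R(t))-\sum_{j=1}^Nf(R_j(t))\Big\|_{L^2}\le Ce^{-ct}.
\end{equation}
Moreover, for every $\eta>0$ there exist $\rho,T_2>0$ such that, if $t\ge T_2$ and $\|v\|_{X^1}\le\rho$, then
\begin{equation}\label{mult}
\forall w\in X,\qquad\big\|\big(f'(R(t)+v)-V(t)\big)w\big\|_Y\le\eta\|w\|_X .
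\end{equation}
\end{lem}

\begin{proof}
Given $(t,x)$, choose $j$ for which $|x-\beta_jt|$ is smallest. For $k\ne j$ we then have $|x-\beta_kt|\ge\frac12|\beta_j-\beta_k|\,t$. So, by (H2),
\[
\sum_{k\ne j}|R_k(t,x)|\le Ce^{-ct}\sum_{k=1}^Ne^{-\frac a2|x-\beta_kt|}.
\]
Since $f$ is locally Lipschitz and $f(0)=0$, we have $|f(R)-\sum_kf(R_k)|\le C\sum_{k\ne j}|R_k|$, and \eqref{source} follows. In the same way, the uniform continuity of $f'$ on bounded sets and $f'(0)=0$ give $\|f'(R(t))-V(t)\|_{L^\infty}\to0$ as $t\to+\infty$.

To prove \eqref{mult}, it remains to consider $f'(R+v)-f'(R)$. If $d\le3$, then $r>d$ and $X^1\subset L^\infty$. This difference is then uniformly small when $\rho$ is small. If $d\ge4$, then (H1), uniform continuity and the boundedness of $R$ give
\[
|f'(R+v)-f'(R)|\le\frac\eta3+C_\eta|v|^{\frac4{d-2}}.
\]
Let $m=\frac{2(d+2)}{d-2}$. Since $0<\frac1r-\frac1m=\e<\frac1d$, we have $X^1\subset W^{1,r}\subset L^m$. Since $\frac1{r'}-\frac1r=\frac4{(d-2)m}$, H\"older's inequality gives
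\[
\big\||v|^{\frac4{d-2}}w\big\|_{L^{r'}}\le\|v\|_{L^m}^{\frac4{d-2}}\|w\|_{L^r}\le C\rho^{\frac4{d-2}}\|w\|_X .
\]
So \eqref{mult} holds for $\rho$ small and $T_2$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
{\bf Step 1. Choice of the parameters.} Let $\eta_0$, $T_1$ and $M$ be given by Propositions \ref{prop:glue} and \ref{prop:lin}. Set $\eta:=\min(\eta_0,\frac1{4M})$, and take the corresponding $\rho$ and $T_2$ from Lemma \ref{lem:R}. By approximating each $f'(q_j)$ uniformly, we find $W_j\in\mathcal C_c^\infty(\R^d)$ such that
\[
W(t,x):=\sum_{j=1}^NW_j(x-\beta_jt)\qquad\text{satisfies}\qquad\|W-V\|_{L^\infty}\le\eta .
\]
Since each $R_j$ solves \eqref{NLKG}, the function $u=R+v$ is a solution if and only if
\begin{equation}\label{eqv}
(\partial_{tt}-\Delta+1-W)v=\cN(v),\qquad\cN(v):=f(R+v)-\sum_{j=1}^Nf(R_j)-Wv .
\end{equation}

\smallskip\noindent
{\bf Step 2. Estimates at a fixed time.} Let $t\ge T_2$, and let $v,\tilde v$ lie in the closed ball of radius $\rho$ of $X^1$. We have
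\[
\cN(v)-\cN(\tilde v)=\int_0^1\big(f'(R+\theta v+(1-\theta)\tilde v)-W\big)(v-\tilde v)\,d\theta .
\]
Therefore, by \eqref{mult} and the choice of $W$,
\begin{equation}\label{lip}
\|\cN(v)-\cN(\tilde v)\|_Y\le2\eta\|v-\tilde v\|_X .
\end{equation}
Together with \eqref{source}, this bounds $\|\cN(v)\|_Y$. Next,
\[
\nabla\cN(v)=f'(R+v)(\nabla R+\nabla v)-\sum_{j=1}^NV_j\nabla R_j-W\nabla v-v\nabla W .
\]
By \eqref{mult}, multiplication by $f'(R+v)$ maps $X$ to $Y$ with norm at most $\|V\|_{L^\infty}+\eta$. By (H2), the functions $\nabla R_j$ are bounded in $X$ uniformly in time. Hence there is a constant $\Lambda$, independent of $t$ and $v$, such that
\begin{equation}\label{bdd}
\|\cN(v)\|_{Y^1}\le\Lambda .
\end{equation}

\smallskip\noindent
{\bf Step 3. The fixed point.} Choose $T\ge\max(T_1,T_2)$ so large that
\[
C_W(1+\Lambda)e^{-\e\delta T}\le\rho\qquad\text{and}\qquad\|\cN(0)\|_{L^2_\delta Y}\le\frac12 .
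\]
The second condition can be met by \eqref{source}, because $\delta<c$. Define
\[
\cB:=\big\{n\ :\ \|n\|_{L^2_\delta Y}\le1,\ \ \|n\|_{L^\infty Y^1}\le\Lambda\big\},\qquad\Phi(n):=\cN(\cS n).
\]
The set $\cB$ is closed in $L^2_\delta Y$. Indeed, a convergent sequence has a subsequence which converges in $Y$ for almost every $t$, and the balls of $Y^1$ are closed in $Y$ by reflexivity.

If $n\in\cB$, then \eqref{Shigh} gives $\|\cS n(t)\|_{X^1}\le\rho$ for all $t\ge T$. So Step 2 applies. By \eqref{lip}, for $n,\tilde n\in\cB$,
\[
\|\Phi(n)-\Phi(\tilde n)\|_{L^2_\delta Y}\le2\eta M\|n-\tilde n\|_{L^2_\delta Y}\le\frac12\|n-\tilde n\|_{L^2_\delta Y}.
\]
Taking $\tilde n=0$, we get $\|\Phi(n)\|_{L^2_\delta Y}\le1$. By \eqref{bdd}, we also have $\|\Phi(n)\|_{L^\infty Y^1}\le\Lambda$. Thus $\Phi$ is a contraction of $\cB$ into itself, and it has a fixed point $n$.

Let $v:=\cS n$. By Proposition \ref{prop:lin}, $(v,\partial_tv)\in\mathcal C([T,+\infty),H^1\times L^2)$, $v$ solves \eqref{eqv}, and
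\[
\forall t\ge T,\qquad\|v(t)\|_{H^1}+\|\partial_tv(t)\|_{L^2}\le Ce^{-\e\delta t}.
\]
Hence $u:=R+v$ is the required solution, with $T_0=T$ and $\gamma_0=\delta/(d+2)$. All the constants were chosen in terms of $d$, $f$ and the solitons $R_j$ only.
\end{proof}

\end{document}
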